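\documentclass[12pt]{article}

\usepackage{fullpage}
\usepackage{amssymb,amsfonts,amsmath,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}
\usepackage{algorithm}
\usepackage{algpseudocode}

\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{{\sf distance}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}

\title{A Short Proof of the $\widetilde{O}(n)$ Query Bound for Testing Unateness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle
\thispagestyle{empty}

\begin{abstract}
We give a short proof, from the definitions, of the theorem of Khot and Shinkar that
unateness of $f:\{0,1\}^n\to\{0,1\}$ is testable with one-sided error and
$O(n\log(n)/\eps)$ queries. The tester is a single non-adaptive loop, whose $k$'th round
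looks at about $n/(k\eps)$ random edges along one random coordinate.
Its query complexity is a harmonic sum.
\end{abstract}

\section{Introduction}\label{sec:intro}

Call a function $f:\{0,1\}^n\to\{0,1\}$ \emph{unate} if it becomes monotone once some of
its variables are negated. Goldreich et al.~\cite{GGLRS} showed that this property can be
tested with $O(n^{1.5}/\eps)$ queries. The first nearly linear bound was the following.

\begin{theorem}[Khot and Shinkar~\cite{KS16}]\label{thm:KS}
For every $\eps>0$, some adaptive algorithm making $O(n\log(n)/\eps)$ queries to
$f:\{0,1\}^n\to\{0,1\}$ accepts with probability $1$ when $f$ is unate, and accepts with
probability at most $0.1$ when $f$ is $\eps$-far from unate.
\end{theorem}

Their proof finds the influential coordinates by binary search, fixes the others at random,
and calls the monotonicity tester of~\cite{GGLRS}.

Two simpler testers followed. Chakrabarty and Seshadhri~\cite{CS16} gave a non-adaptive one,
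based on the dyadic form of Levin's work investment strategy
(see~\cite{BRY14} and~\cite[Section 8.2.4]{Gol17}). It makes $O(n\log(n/\eps)/\eps)$
queries, which yields Theorem~\ref{thm:KS} when $\eps\geq n^{-O(1)}$.
Baleshzar et al.~\cite{BCPRS} gave an adaptive tester with $O(n/\eps)$ queries, and theirs is
the simplest earlier proof of the full theorem that we know. Upon seeing a non-constant edge,
their tester samples along the same coordinate until it sees another. The analysis bounds the
rejection probability and the expected cost of these unbounded loops, and then truncates the
run by Markov's inequality. Both papers quote a dimension reduction theorem from~\cite{CDJS}
to show that a function far from unate has many violating edges.
By much longer arguments, the adaptive query complexity for a small constant $\eps$ is now
known to be $\widetilde{\Theta}(n^{2/3})$~\cite{CWX17,CW19}.

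\subsection{Our result}\label{sec:results}

We prove Theorem~\ref{thm:KS} in the following stronger form.

\begin{theorem}\label{thm:main}
For every $\eps>0$, some \emph{non-adaptive} algorithm making $O(n\log(n)/\eps)$ queries to
$f:\{0,1\}^n\to\{0,1\}$ accepts with probability $1$ when $f$ is unate, and accepts with
probability at most $0.1$ when $f$ is $\eps$-far from unate.
\end{theorem}

Let $\mu_i$ be the fraction of edges along coordinate $i$ that go against the majority
direction of that coordinate. If $f$ is $\eps$-far from unate, then $\sum_i\mu_i\geq\eps$.
About $1/\mu_i$ random edges along coordinate $i$ reveal both directions, but the tester does
not know how the sum is spread among the coordinates. It runs $6n$ rounds, and in round $k$
spends $12n/(k\eps)$ edges on a random coordinate. If a coordinate holds a share $w$ of the
sum, then each of the first $\lfloor 6nw\rfloor$ rounds has enough edges for it.
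The shares add up to $1$, so however the sum is spread, at least $5n$ pairs of a round and a
coordinate have enough edges. This count replaces the dyadic scales of~\cite{CS16}.
The number of queries is fixed in advance, so the waiting times, expected cost and truncation
of~\cite{BCPRS} are not needed either. We pay a factor of $\log n$ over~\cite{BCPRS},
which Theorem~\ref{thm:KS} allows.

The inequality $\sum_i\mu_i\geq\eps$ and the idea of proving it by sorting go back
to~\cite{GGLRS}. Their proof follows the effect of sorting one coordinate on the violations
in the others. We instead compare with the original function throughout, which takes a check
on a single edge. That check is a case of the standard fact that sorting does not increase
distances (see, e.g.,~\cite{Fer23}). Searching a random coordinate for two opposite edges is
the approach of~\cite{CS16,BCPRS}, and the overview in~\cite{BCPRS} already suggests informally
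that $\log n$ scales should suffice. Budgets proportional to $1/k$ are a variant of Levin's
strategy, and are also close to the precision sampling of Andoni, Krauthgamer and
Onak~\cite{AKO11}. The proof below relies on no result from any of these works.

\section{Preliminaries}\label{sec:prelim}

\begin{definition}
For $f,g:\{0,1\}^n\to\{0,1\}$ write $\dist(f,g)=\Pr_x[f(x)\neq g(x)]$, where $x$ is uniform
in $\{0,1\}^n$. The function $f$ is \emph{$\eps$-far from unate} if $\dist(f,g)\geq\eps$ for
every unate $g$.
\end{definition}

\begin{definition}
An \emph{$i$-edge} is a pair $(x,y)$ of points of $\{0,1\}^n$ with $x_i=0$, $y_i=1$, and
$x_j=y_j$ for $j\neq i$. It is \emph{increasing} for $f$ if $f(x)<f(y)$, and
\emph{decreasing} if $f(x)>f(y)$. Let $\mu_i$ be the smaller of two numbers: the fraction of
$i$-edges that are increasing for $f$, and the fraction that are decreasing for $f$.
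Put $\mu=\mu_1+\dots+\mu_n$.
\end{definition}

The $2^{n-1}$ $i$-edges partition the cube. A function is unate exactly when no coordinate
has both an increasing and a decreasing edge. If $n=1$ or $\eps>1$, then no function is
$\eps$-far from unate and the tester can simply accept, so we assume $n\geq2$ and $\eps\leq1$.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

All random choices in the following tester are uniform and independent.

\begin{algorithm}[H]
\begin{algorithmic}[1]
\Procedure{Harmonic tester}{$f,\eps$}
  \For{$k=1,\dots,6n$}
    \State Draw a coordinate $i\in[n]$.
    \State Query $f$ at both ends of $m_k=\lceil 12n/(k\eps)\rceil$ random $i$-edges.
  \EndFor
  \State Reject if some round saw both an increasing and a decreasing edge; else accept.
\EndProcedure
\end{algorithmic}
\end{algorithm}

The analysis consists of two claims.

\begin{claim}\label{claim:sort}
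There is a unate function $g$ with $\dist(f,g)\leq\mu$.
\end{claim}

\begin{proof}
Negating a variable exchanges its increasing and decreasing edges, and preserves unateness,
distances and all the $\mu_i$. So we may assume that, for each $i$, exactly $\mu_i2^{n-1}$ of
the $i$-edges are decreasing for $f$. Start with $g=f$, and for $i=1,\dots,n$ in turn, swap
the two values of $g$ on every $i$-edge that is decreasing for $g$.

Step $i$ replaces the restrictions of $g$ to $x_i=0$ and $x_i=1$ by their pointwise minimum
and maximum, respectively. This makes $g$ non-decreasing in coordinate $i$. It also keeps $g$
non-decreasing in the earlier coordinates, because minima and maxima of non-decreasing
functions are non-decreasing. Hence the final $g$ is monotone.

A swap changes the values of $g$ on an edge from $(1,0)$ to $(0,1)$. If $f$ has values $(0,0)$
or $(1,1)$ there, the number of disagreements between $f$ and $g$ stays the same. If $f$ has
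values $(0,1)$, the number drops. It grows, by two, only if the edge is decreasing for $f$.
Thus step $i$ adds at most $2\cdot\mu_i2^{n-1}$ disagreements, and so at most $\mu_i$ to
$\dist(f,g)$.
\end{proof}

\begin{claim}\label{claim:count}
If $\mu\geq\eps$, then the tester accepts with probability less than $0.1$.
\end{claim}

\begin{proof}
Call $i$ \emph{good} for round $k$ if $k\leq 6n\mu_i/\mu$, and let $a_k$ be the number of
coordinates that are good for round $k$. Since $\mu_i\leq\mu$, coordinate $i$ is good for
exactly $\lfloor 6n\mu_i/\mu\rfloor$ of the $6n$ rounds. Therefore
\[
  \sum_{k=1}^{6n}a_k=\sum_{i=1}^n\left\lfloor\frac{6n\mu_i}{\mu}\right\rfloor\geq 6n-n=5n.
\]
If round $k$ draws a good $i$, then $m_k\mu_i\geq 12n\mu_i/(k\eps)\geq 2\mu/\eps\geq2$, so the
round misses one of the two kinds of edges with probability at most
$2(1-\mu_i)^{m_k}\leq 2e^{-2}<1/2$. Hence round $k$ sees both kinds with probability at least
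$a_k/(2n)$. The rounds are independent, so
\[
  \Pr[\text{accept}]\leq\prod_{k=1}^{6n}\Bigl(1-\frac{a_k}{2n}\Bigr)
  \leq\exp\Bigl(-\frac{5n}{2n}\Bigr)<0.1.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The tester rejects only if it finds an increasing and a decreasing edge along one coordinate,
so it never rejects a unate function. If $f$ is $\eps$-far from unate, then $\mu\geq\eps$ by
Claim~\ref{claim:sort}, and Claim~\ref{claim:count} bounds the acceptance probability by $0.1$.
The queries do not depend on the values of $f$, and their number is
\[
  2\sum_{k=1}^{6n}m_k\leq 12n+\frac{24n}{\eps}\sum_{k=1}^{6n}\frac1k
  =O\Bigl(\frac{n\log n}{\eps}\Bigr).\qedhere
\]
\end{proof}

\end{document}
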